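# A short proof of the classification of fusion systems on a Sylow 3-subgroup of Co₁

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof of van Beek's theorem that a Sylow $3$-subgroup of $\mathrm{Co}_1$ supports exactly three saturated fusion systems with no non-trivial normal $3$-subgroup. The proof uses neither computer calculations nor classification theorems for finite groups. It consists mostly of linear algebra with quadratic forms in three variables over $\mathrm{GF}(3)$.

## 1. Introduction

A saturated fusion system on a finite $p$-group $S$ abstracts the conjugation maps between subgroups of $S$ in a finite group having $S$ as a Sylow subgroup. Those which come from no finite group are called *exotic*, and many have been found on Sylow subgroups of sporadic groups. The first main result of van Beek's paper [vB25] shows that $\mathrm{Co}_1$ at the prime $3$ gives nothing new.

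**Theorem A** (van Beek). *Let $S$ be a Sylow $3$-subgroup of $\mathrm{Co}_1$. Every saturated fusion system $\mathcal F$ on $S$ with $O_3(\mathcal F)=1$ is isomorphic to the $3$-fusion category of one of $\mathrm{Co}_1$, $\mathrm{Sp}_6(3)$ and $\mathrm{Aut}(\mathrm{Sp}_6(3))$.*

We prove this theorem in full, via Propositions 2.5 and 4.2 and Theorem 4.4. Theorems B–E of [vB25] concern other $p$-groups and are not treated here.

The only earlier proof known to us is van Beek's. It finds the candidates for essential subgroups with MAGMA. It identifies local actions using the list of 2F-modules (which rests on the classification of finite simple groups), the Delgado–Stellmacher theorem on weak BN-pairs, and tables of maximal subgroups. It then recognizes the symplectic systems through work of Onofrei and Meixner on parabolic systems, and the Conway system through further machine calculations. Oliver [Oli22] independently characterized the system of $\mathrm{Co}_1$, but he takes the automizer $2.\mathrm M_{12}$ as a hypothesis. Gautam [Gau26] has since handled the remaining sporadic groups, also with computer assistance. We use none of these results.

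Our argument has three steps. Write $S=J\rtimes U$, where $J$ is the space of ternary quadratic forms over $\mathrm{GF}(3)$ and $U$ is the unitriangular group.

1. A lemma on transvections shows that $\mathcal F$ is generated by the normalizers of $J$ and of one other subgroup.
2. By following a single orbit on the $364$ points of $J$, we find at most three possibilities for $\mathrm{Aut}_{\mathcal F}(J)$.
3. Coprime action shows that $\mathrm{Aut}_{\mathcal F}(J)$ determines $\mathcal F$.

Since three examples are known, no simple group has to be recognized.

The subgroups $J$, $R$ and $T$ below are $\mathbf J$, $\mathbf R$ and $E_3$ of [vB25]. Generation by two normalizer subsystems is used in both [vB25] and [Oli22], with a different second subsystem. Lemmas 2.2 and 3.3 are elementary substitutes for Henke's recognition theorem for $\mathrm{SL}_2(q)$ [Hen10]. The kinship between $\mathrm{SL}_3(3)$ and $\mathrm M_{12}$ is well known; see [AP08]. Our way of treating them together was prompted by Havlicek's construction of the Witt design from the Veronese surface [Hav98, Hav99].

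Maps act on the right, and $J$ is written additively. A *point* is a $1$-dimensional subspace. For a linear group $X$ we put $\pm X=\langle -1,X\rangle$. Terminology for fusion systems follows [AKO11].

## 2. Preliminaries: Groups

Let $V=\langle x,y,z\rangle$ be a $3$-dimensional space over $\mathrm{GF}(3)$, let $Y=\langle x,y\rangle$, and let $J=\mathrm{Sym}^2V$. Write $J_i$ for the span of the first $i$ members of the basis
$$x^2,\ xy,\ y^2,\ xz,\ yz,\ z^2,$$
and put $Z=J_1$ and $W=J_3$. The group $\mathrm{GL}(V)$ acts on $J$ by substitution, with image $\Sigma\cong\mathrm{SL}_3(3)$. Let $P_1$ and $P_2$ be the stabilizers in $\Sigma$ of $\langle x\rangle$ and $Y$.

Let $U\cong 3^{1+2}_+$ consist of the substitutions
$$u(\alpha,\beta,\gamma):\quad x\mapsto x,\quad y\mapsto y+\alpha x,\quad z\mapsto z+\beta y+\gamma x .$$
Put $a=u(1,0,0)$, $b=u(0,1,0)$ and $d=u(0,0,1)$. Then $\langle d\rangle=Z(U)$ lies in every subgroup of order $9$. We set $U_1=\langle a,d\rangle=O_3(P_1)$ and $U_2=\langle b,d\rangle=O_3(P_2)$. For $u=u(\alpha,\beta,\gamma)$, the commutators $[j,u]=ju-j$ are
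$$\begin{aligned}
&[x^2,u]=0, && [xz,u]=\beta xy+\gamma x^2,\\
&[xy,u]=\alpha x^2, && [yz,u]=\alpha xz+\beta y^2+(\gamma+\alpha\beta)xy+\alpha\gamma x^2,\\
&[y^2,u]=-\alpha xy+\alpha^2x^2,\quad && [z^2,u]=-z(\beta y+\gamma x)+(\beta y+\gamma x)^2 .
\end{aligned}\tag{1}$$
We use these formulas and the next lemma without further reference.

**Lemma 2.1.** *Let $1\ne u=u(\alpha,\beta,\gamma)$.*

(i) *$[J_2,U]=Z$, $[J_4,U]=J_2$, $[J_5,U]=J_4$ and $C_U(J_4)=1$. Also $[J,U_2]=J_5$ and $[J_5,U_2]=W$.*

(ii) *If $u\in U_2$, then $C_J(u)=W$ and $[J,u,u]=\langle(\beta y+\gamma x)^2\rangle$.*

(iii) *If $u\notin U_2$, then $[W,u]=J_2$ and $[J_2,u]=C_W(u)=Z$.*

(iv) *$|C_J(u)|\le 27$ and $|C_{J/C_J(u)}(u)|=9$.*

(v) *$U_2$ is the only subgroup of order $9$ in $U$ whose fixed space on $J$ has order $27$.*

*Proof.* Parts (i)–(iii) are read from (1), and they give (v). If $\alpha\beta=0$, then $u$ is conjugate in $\mathrm{GL}(V)$ to $d$, which has Jordan type $(3,2,1)$ on $J$. Otherwise $u-1$ has rank $4$ and cube zero, so the type is $(3,3)$. This gives (iv). ∎

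Let $\theta\in\mathrm{GL}(J)$ be the transvection which centralizes $J_5$ and sends $z^2$ to $z^2+x^2$. It commutes with $U$ and with the diagonal substitutions.

The symmetric form on $V$ with antidiagonal Gram matrix induces a non-degenerate form on $J$, with $J_5^\perp=Z$ and $W^\perp=\langle x^2,xy,xz\rangle$. Taking inverse adjoints gives an automorphism of $\mathrm{GL}(J)$ which preserves $U$ and $\langle\theta\rangle$ and interchanges $P_1$ with $P_2$ and $U_1$ with $U_2$. It replaces invariant subspaces by their perpendicular spaces. We call this *duality*.

**Lemma 2.2.** *If $X\le \mathrm{GL}(J_5)$ has $U$ as a Sylow $3$-subgroup, then $W$ is $X$-invariant.*

*Proof.* Call $s\neq1$ *quadratic* if $(s-1)^2=0$ on $J_5$. The quadratic elements of $U$ are those of $U_2^\#$, and each has fixed space $W$. By Sylow's theorem, $X$ contains no transvections, and two quadratic elements which generate a $3$-group have the same fixed space.

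Suppose that $W'=Wg\ne W$ for some $g\in X$. Put $D=W\cap W'$, which is non-zero as $\dim J_5=5$. Fix $s\in U_2^\#$. The map $t\mapsto\operatorname{tr}\big((s-1)(t-1)\big)$ is a homomorphism $U_2^g\to\mathrm{GF}(3)$, so it vanishes at some $t\ne1$. The map $m=(s-1)(t-1)$ kills $D$ and has image in $W'$, so it induces an endomorphism $\mu$ of $W'/D$ with trace zero.

If $\mu$ were nilpotent, then $m$ would be too. The square-zero maps $s-1$ and $t-1$ would then generate a nilpotent algebra, and $\langle s,t\rangle$ would be a $3$-group, contrary to $W\ne W'$. Hence $\dim W'/D=2$ and $\mu^2=-\det\mu=\pm1$.

Thus $\dim D=1$ and $J_5/D=W'/D\oplus W/D$. Identifying the summands by means of $s-1$, the elements $s$ and $t$ act as
$$\begin{pmatrix}1&1\\0&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&0\\ \mu&1\end{pmatrix}$$
over the commutative ring $\mathrm{GF}(3)[\mu]$. The commutator $h$ of these matrices has determinant $1$ and trace $2+\mu^2\in\{0,1\}$, so $h^2=-1$ or $h^3=-1$. Therefore some $\iota\in\langle s,t\rangle$ inverts $J_5/D$ and centralizes $D$, and $J_5=D\oplus[J_5,\iota]$.

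Now $[\iota,U_2]$ centralizes $D$ and $J_5/D$, so it is trivial because $X$ has no transvections. Hence $U_2$ normalizes $[J_5,\iota]$. This gives $D\le W=[J_5,U_2]\le[J_5,\iota]$, a contradiction. ∎

For the rest of this section, $\Gamma$ is a subgroup of $\mathrm{GL}(J)$ with $U\in\mathrm{Syl}_3(\Gamma)$, and $\mathcal Z$ is the $\Gamma$-orbit of the point $Z$.

**Lemma 2.3.** *Let $i\in\{1,2\}$.*

(i) *$N_\Gamma(J_5)=N_\Gamma(U_2)$ and $N_\Gamma(Z)=N_\Gamma(U_1)$.*

(ii) *$C_\Gamma(U_i)\le\pm U_i$.*

(iii) *If $N_\Gamma(U_i)$ does not normalize $\langle d\rangle$, then $O^{3'}(N_\Gamma(U_i))$ is conjugate to $O^{3'}(P_i)$ by a power of $\theta$.*

*Proof.* We may assume that $-1\in\Gamma$, and by duality we need only treat $U_2$. Put $H=N_\Gamma(J_5)\geq N_\Gamma(U_2)$. By Lemma 2.2, $H$ acts on $J/J_5\oplus J_5/W\oplus W$. The kernel is a normal $3$-subgroup of $H$, so it lies in $U$ and hence equals $U_2$. This proves (i). Commutation gives isomorphisms of $H$-modules
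$$J_5/W\cong (J/J_5)\otimes U_2,\qquad W\cong (J/J_5)\otimes\mathrm{Sym}^2U_2. \tag{2}$$
So an element centralizing $U_2$ acts as the same scalar on all three factors, which proves (ii).

In (iii), $H_0=O^{3'}(H)$ centralizes $J/J_5$, and $H_0/U_2\cong\mathrm{SL}(U_2)$. Let $Q\cong \mathrm Q_8$ be a Sylow $2$-subgroup of $H_0$. By (2), $Q$ has no non-zero fixed vectors on $J_5/W$ or $W$, so $C_J(Q)=\langle v\rangle$ with $v\in z^2+J_5$. The Frattini argument gives $H_0=U_2C_{H_0}(v)$, and this remains true when $v$ is replaced by a $U_2$-conjugate.

In particular, some $u(1,\beta,\gamma)$ fixes $v$, and the coefficient of $yz$ shows that $\beta=0$. After moving $v$ by a power of $b$, we may assume that $v\in C_J(a)=\langle x^2,xz,z^2\rangle$. After moving it by a power of $d$, we have $v=z^2+\lambda x^2=z^2\theta^\lambda$ for some $\lambda$.

Since $v\notin[J,U_2]$, it generates $J$ as a $U_2$-module. An element of $N_{\mathrm{GL}(J)}(U_2)$ fixing $v$ is therefore determined by its action on $U_2$. The stabilizers of $v$ in $H_0$ and in $O^{3'}(P_2)^{\theta^\lambda}$ both induce $\mathrm{SL}(U_2)$, so they coincide, and (iii) follows. ∎

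**Lemma 2.4.** (i) *Every member of $\mathcal Z$ contained in $W$ is conjugate to $Z$ under $N_\Gamma(U_2)$, and is spanned by a square.*

(ii) *If $N_\Gamma(U_2)$ normalizes $\langle d\rangle$, then $W$ contains a non-zero $\Gamma$-invariant subspace.*

*Proof.* (i) If $Zg\le W$, then $U_2$ and $U^g$ both fix $Zg$. By Sylow's theorem we may choose $g$ with $U_2\le U^g$. Then $U_2=U_2^g$ by Lemma 2.1(v), and $Zg=[J,d^g,d^g]$ is spanned by a square.

(ii) Define a $\Gamma$-homomorphism from the dual module by
$$\psi:J^*\to J,\qquad \phi\mapsto\sum_{\langle\zeta\rangle\in\mathcal Z}\phi(\zeta)\zeta .$$
The summands do not depend on the sign of $\zeta$. Let $\phi_0\in J^*$ take the coefficient of $x^2$. Every non-zero $U$-submodule of $J$ contains $Z$, so $\phi_0$ generates $J^*$ as a $U$-module. Since $b$ fixes $\phi_0$, we have $\phi_0\psi\in C_J(b)=W$. Thus the image of $\psi$ lies in $W$.

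Modulo $3$, the scalar $\phi_0(\phi_0\psi)$ counts the members of $\mathcal Z$ outside $\ker\phi_0$. These are permuted by $b$. The hypothesis implies that $N_\Gamma(U_2)$ fixes $Z=[J,d,d]$, so by (i) the only one fixed by $b$ is $Z$. Hence $\phi_0(\phi_0\psi)=1$, and the image of $\psi$ is non-zero. ∎

Set $\Delta=\langle P_1,P_2^{\,\theta}\rangle$.

**Proposition 2.5.** *If $W$ contains no non-zero $\Gamma$-invariant subspace, then $\Gamma$ is conjugate under $\langle\theta\rangle$ to $\Sigma$, $\pm\Sigma$ or $\Delta$.*

*Proof.* By Lemmas 2.4(ii) and 2.3(iii), $\Gamma$ contains a $\langle\theta\rangle$-conjugate of $O^{3'}(P_2)$, which acts on $J_5$ as $O^{3'}(P_2)$ does. Suppose that $N_\Gamma(U_1)$ normalizes $\langle d\rangle$. The dual of Lemma 2.4(ii) gives a proper $\Gamma$-invariant subspace containing $\langle x^2,xy,xz\rangle$. It must also contain $y^2$ and $yz$, so it is $J_5$. Then $W$ is $\Gamma$-invariant by Lemma 2.2, a contradiction.

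So Lemma 2.3(iii) applies for both values of $i$. After conjugating by a power of $\theta$, we may assume that $\Gamma$ contains $O^{3'}(P_1)$ and $O^{3'}(P_2)^{\theta^\lambda}$, where $\lambda\in\{0,1,-1\}$. Since $\theta$ commutes with diagonal substitutions, $\Gamma$ contains $\mathrm{diag}(1,-1,-1)$ and $\mathrm{diag}(-1,-1,1)$. These generate the diagonal subgroup of $\Sigma$, so
$$\langle P_1,P_2^{\,\theta^\lambda}\rangle\le\Gamma .$$
As $P_1$ induces $\mathrm{GL}(U_1)$ on $U_1$, Lemma 2.3(i) and (ii) give
$$P_1\le N_\Gamma(Z)\le\pm P_1. \tag{3}$$

Write $\sim_1$ and $\sim_2$ for conjugacy of vectors under $P_1$ and $P_2^{\theta^\lambda}$. For $\sim_1$ we may use any invertible substitution fixing $x$. For instance, $(y,z)\mapsto(y+z,y-z)$ negates $y^2+z^2$. For $\sim_2$ we may apply any invertible substitution in $x,y$ to $J_5$, while fixing the vector $v=z^2+\lambda x^2$. In every case $x^2\sim_2y^2\sim_1z^2$.

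*Case $\lambda=-1$.* Here
$$\begin{aligned}z^2=v+x^2&\sim_2 v+y^2=z^2+y^2-x^2\sim_1-z^2-y^2-x^2=-v+x^2-y^2\\&\sim_2-v+y^2-x^2=y^2-z^2\sim_1yz\sim_2xz\sim_1xy .\end{aligned}$$
So $\langle xy\rangle\in\mathcal Z$, contrary to Lemma 2.4(i).

*Case $\lambda=0$.* Here $\Sigma\le\Gamma$. Every form of rank $2$ is $\Sigma$-conjugate into $W$, so none spans a member of $\mathcal Z$, by Lemma 2.4(i). The points of ranks $1$ and $3$ form single $\Sigma$-orbits, of lengths $13$ and $234$. Since $13+234=13\cdot19$ does not divide $|\mathrm{GL}_6(3)|$, we have $|\mathcal Z|=13$. Hence $\Gamma=N_\Gamma(Z)\Sigma$, which is $\Sigma$ or $\pm\Sigma$ by (3).

*Case $\lambda=1$.* Here $\Delta\le\Gamma$ and
$$\begin{aligned}z^2=v-x^2&\sim_2v-y^2=z^2-y^2+x^2\sim_1yz+x^2\sim_2xz+y^2\\&\sim_1z^2+xy=v+x(y-x)\sim_2v+(y+x)(y-x)=y^2+z^2\sim_1-(y^2+z^2).\end{aligned}$$
So $x^2$ is $\Delta$-conjugate to $-x^2$. As $P_1$ fixes $x^2$, (3) gives $N_\Delta(Z)=\pm P_1=N_\Gamma(Z)$.

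On setting $x=1$, the group $P_1$ becomes the affine group of the $(y,z)$-plane. Choosing first the quadratic part and then the remaining terms, we see that the points spanned by
$$x^2,\qquad y^2,\qquad yz+x^2,\qquad z^2+xy,\qquad y^2+z^2$$
have $P_1$-orbits of lengths $1$, $4\cdot3$, $12\cdot9$, $4\cdot18$ and $3\cdot9$. So the $\Delta$-orbit of $Z$ has length at least $220$. Since $J$ has $364$ points,
$$220\,|\Gamma:\Delta|\le|\mathcal Z|\le364,$$
and $\Gamma=\Delta$. ∎

## 3. Preliminaries: Fusion Systems

In this section $\mathcal F$ is a saturated fusion system on a finite $p$-group $S$. Recall that $E<S$ is *essential* if it is centric and fully normalized and $\mathrm{Out}_{\mathcal F}(E)$ has a strongly $p$-embedded subgroup. In that case $N_S(E)/E$ is a Sylow $p$-subgroup of $\mathrm{Out}_{\mathcal F}(E)$, and $O_p(\mathrm{Out}_{\mathcal F}(E))=1$. We need three standard facts.

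**Theorem 3.1.** (i) *$\mathcal F$ is generated by $\mathrm{Aut}_{\mathcal F}(S)$ and the groups $\mathrm{Aut}_{\mathcal F}(E)$ with $E$ essential.*

(ii) *If $P\trianglelefteq S$ and $C_S(P)\le P$, then $P$ is centric and $N_{\mathcal F}(P)$ has a model. That is, there is a finite group $M$ with $S\in\mathrm{Syl}_p(M)$, $P\trianglelefteq M$, $C_M(P)\le P$ and $\mathcal F_S(M)=N_{\mathcal F}(P)$.*

(iii) *$O_p(\mathcal F)$ lies in every centric radical subgroup.*

*Proof.* See [AKO11]: Theorem I.3.5 for (i), Theorems I.5.5 and III.5.10 for (ii), and Proposition I.4.5 for (iii). ∎

**Lemma 3.2.** *Let $E$ be essential. Then $\mathrm{Out}_{\mathcal F}(E)$ is faithful on $E/\Phi(E)$. If $s\in N_S(E)$ centralizes $E/\Phi(E)$, or centralizes all factors of an $\mathrm{Aut}_{\mathcal F}(E)$-invariant series of $E$, then $s\in E$.*

*Proof.* By coprime action, the elements of $\mathrm{Aut}_{\mathcal F}(E)$ centralizing $E/\Phi(E)$ form a normal $p$-subgroup, as do those centralizing the factors of the series. Both subgroups lie in $\mathrm{Inn}(E)$, and $C_S(E)\le E$. ∎

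**Lemma 3.3.** *Let $E$ be essential and let $B\le N_S(E)$ satisfy $[E,B,B]=1$. If some $s\in B\setminus E$ centralizes a maximal subgroup of $E$, then $|BE/E|=p$.*

*Proof.* Let $H\ge N_S(E)/E$ be strongly $p$-embedded in $\mathrm{Out}_{\mathcal F}(E)$, and choose $g\in \mathrm{Out}_{\mathcal F}(E)\setminus H$. Then $t=(sE)^g$ acts on $E/\Phi(E)$ as a transvection $w\mapsto w+\phi(w)e$, with $\phi(e)=0$. Since $B$ acts quadratically, $u\mapsto\phi([e,u])=\phi(eu)$ is a homomorphism $BE/E\to\mathrm{GF}(p)$.

Let $u$ lie in its kernel. Then $t$ fixes the centre $eu$ of the transvection $t^u$, so $\langle t,t^u\rangle$ is a $p$-group. It meets $H^g$ non-trivially and therefore lies in $H^g$. Thus $t^u\in H^g\cap H^{gu}$, which forces $u\in H^g$. So $u$ is a $p$-element of $H\cap H^g$, and $u=1$. ∎

## 4. Fusion Systems on a Sylow 3-subgroup of Co₁

We use two facts about $\mathrm{Co}_1$ from [Atlas]. It has a maximal subgroup $3^6{:}2.\mathrm M_{12}$, with faithful irreducible action on $3^6$. It also has a subgroup $3^{1+4}_+{:}\mathrm{Sp}_4(3)$ of index prime to $3$, with faithful action on $3^{1+4}_+$. The latter group is also the stabilizer of a non-zero vector in $\mathrm{Sp}_6(3)$, so the two groups have isomorphic Sylow $3$-subgroups.

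Regard $V$ as a maximal totally isotropic subspace for $\mathrm{Sp}_6(3)$. Its stabilizer is $J\rtimes\mathrm{GL}(V)$, so we may take
$$S=J\rtimes U .$$
Bars denote images in $S/J=U$. Put
$$R=J_5U_2,\qquad T=R\langle a\rangle=J_5U .$$

The stabilizer of $Y$ in $\mathrm{Sp}_6(3)$ is $R\rtimes(\mathrm{GL}(Y)\times L)$, where $L\cong\mathrm{SL}_2(3)$ contains $z^2\in J$ and centralizes $W\langle a\rangle$. We have $Z(R)=\Phi(R)=W$ and $R/W=Y\otimes N$, where $N$ is the natural $L$-module. Commutators in $R$ are given by
$$[\,l\otimes n,\ l'\otimes n'\,]=\omega(n,n')\,ll'$$
for a symplectic form $\omega$ on $N$. The involution $\tau\in Z(L)$ is the substitution $z\mapsto-z$. It inverts $R/W$, and $C_T(\tau)=W\langle a\rangle$.

The preimages in $R$ of the four subspaces $Y\otimes n$, $n\neq 0$, are abelian of order $3^5$, and one of them is $J_5$. They are normal in $T$ and permuted transitively by $L$. The three other than $J_5$ are permuted cyclically by $z^2$.

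**Lemma 4.1.** (i) *These three are the only abelian subgroups of $S$ of order at least $3^5$ which are not contained in $J$. Consequently $J$ is characteristic in every subgroup of $S$ containing it, and $R$ is characteristic in $T$ and in $S$.*

(ii) *An automorphism of $R$ which centralizes $W$ acts on $R/W$ as an element of $L$.*

*Proof.* (i) Let $X$ be such a subgroup. Then $|X|\le|\overline X||C_J(\overline X)|\le9\cdot27$, so $\overline X=U_2$ and $X=W\langle bj,dj'\rangle$ for some $j,j'\in J$. The two generators commute exactly when $[j,d]=[j',b]$. By (1), this means that $j\equiv\kappa yz$ and $j'\equiv\kappa xz$ modulo $W$ for some scalar $\kappa$. So there are at most three choices for $X$. The three subgroups generate $R$, and the remaining claims follow.

(ii) For $0\ne l\in Y$ we have $l\otimes N=\{\xi\in R/W:[\xi,R]\le lY\}$. So the automorphism preserves $x\otimes N$, $y\otimes N$ and $(x+y)\otimes N$. It therefore acts as $1\otimes g$ for some $g$, and $g$ preserves $\omega$. ∎

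From now on, $\mathcal F$ is a saturated fusion system on $S$.

**Proposition 4.2.** *Every essential subgroup of $\mathcal F$ contains $J$ or equals $R$ or $T$. In particular, $\mathcal F=\langle N_{\mathcal F}(J),N_{\mathcal F}(R)\rangle$.*

*Proof.* The second claim follows from the first by Theorem 3.1(i) and Lemma 4.1(i). Let $E$ be essential with $J\not\le E$, and put
$$G=\mathrm{Aut}_{\mathcal F}(E),\qquad A=E\cap J,\qquad B=N_J(E).$$
Then $C_J(E)\le A$, $B/A=C_{J/A}(E)\ne1$ and $[E,B,B]=1$. Since $B$ centralizes $E/A$ and $A$, Lemma 3.2 shows that $A$ has a $G$-conjugate $A^*\ne A$. Thus $A^*$ is an abelian normal subgroup of $E$ which is not contained in $J$.

*Step 1: $|\overline E|\ge9$, and so $d\in\overline E$.*

Otherwise $|\overline E|=3$, and Lemma 3.3 gives $|B/A|=3$. Put $C_1=C_J(E)\le A$ and $C_2/C_1=C_{J/C_1}(E)$. Then $C_2\le B$ and $|C_2/C_1|=9$, so $A>C_1$. Hence $Z(E)=C_1$. Lemma 3.2, applied to $E>C_1>1$, gives $C_2\le A$. But $E=AA^*$, so $A\cap A^*$ lies in $C_1$ and has index $3$ in $A$. This is a contradiction.

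*Step 2: $W\le E$.*

Suppose not. Then $\overline E\not\le U_2$, so $\overline E$ contains some $e=u(1,\beta,0)$, and $C_J(E)=Z$. The group $N_W(E)$ is not contained in $E$, and it centralizes the maximal subgroup $C_E(W)$. By Lemma 3.3, $|B/A|=3$, so $B\le A+W$. Put $f=xz+\beta y^2$. Then
$$[f,e],\ [f,d]\in Z,\qquad [f,b]=[yz,d]=xy,\qquad [yz,e]=f+\beta xy .$$

Assume first that $J_2\not\le E$. As $[J_2,E]=Z$, Lemma 3.2 gives $Z\not\le\Phi(E)$. Every non-zero $E$-invariant subspace of $J$ contains $Z$, so $[A,E]=1$. Hence $A=Z$ and $B=J_2$. Since $f\notin B$, we have $\overline E\ne\langle e,d\rangle$, so $\overline E=U$. Then $Z(E)\le J\langle d\rangle$. Thus $J_2$ centralizes both $Z(E)$ and $E/Z(E)$, contrary to Lemma 3.2.

Therefore $J_2\le E$, which gives $J_4\le B$ and $Z=[J_2,E]\le\Phi(E)$. As $[W,E]=J_2$ and $W\not\le E$, Lemma 3.2 gives
$$xy\notin\Phi(E).$$
Since $xz\in B\le A+W$, some $xz+\mu y^2$ lies in $A$. Its commutator with $e$ is $(\beta-\mu)xy$ modulo $Z$. So $\mu=\beta$ and $f\in A$. Now $[f,b]=xy$ forces $b\notin\overline E$, so $\overline E=\langle e,d\rangle$. But then $yz\in B$, so $yz+w\in A$ for some $w\in W$. This gives $xy=[yz+w,d]\in\Phi(E)$, a contradiction.

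*Step 3: $W$ is $G$-invariant.*

Suppose first that $\overline E\ne U_2$. Then $[J_4,E]=J_2=[W,E]\le\Phi(E)$, so $J_4\le A$ by Lemma 3.2. Any $s\in E$ with $[W,s,s]=1$ centralizes $W$, and the same holds with $W$ replaced by any $G$-conjugate $W^*$. Since $[W^*,A,A]=1$, we obtain $W^*\le C_E(J_4)=A$. So the $G$-invariant subgroup $\langle W^G\rangle$ lies in $A$, and hence in $A\cap A^*\le C_J(A^*)$. It therefore has order at most $27$, and equals $W$.

Now suppose that $\overline E=U_2$. If $Z(E)\le J$, then $Z(E)=W$ and we are done. Otherwise $A=W$, $|E|=3^5$ and $|Z(E)|\ge3^4$, so $E$ is abelian. By Lemma 4.1(i), $N_S(E)=T$ and some element of $L$ conjugates $E$ to $J_5$. This element normalizes $T$ and $W$. It carries $G$ to a subgroup of $\mathrm{GL}(J_5)$ with Sylow $3$-subgroup $\mathrm{Aut}_T(J_5)=U$, and Lemma 2.2 applies.

*Step 4: $E=R$ or $E=T$.*

The group $J_4$ centralizes the factors of $E>W>1$, so $J_4\le E$ by Lemma 3.2. Then $J_5$ normalizes $E$ and centralizes the factors of $E\ge C_E(W)>W>1$, so $A=J_5$. By Lemma 4.1(i), $R=AA^*\le E\le N_S(A^*)=T$. ∎

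Both $J$ and $R$ are normal and self-centralizing in $S$, so their normalizer systems have models.

**Lemma 4.3.** *Suppose that $O_3(\mathcal F)=1$. Let $M$ be a model for $N_{\mathcal F}(R)$ and put $K=C_M(W)$. Then:*

(i) *$M=KN_M(J)$;*

(ii) *$K/R$ is faithful on $R/W$ and induces the same group as $L$;*

(iii) *$W$ contains no non-zero $\mathrm{Aut}_{\mathcal F}(J)$-invariant subspace.*

*Proof.* The normal subgroup $K$ has Sylow $3$-subgroup $C_S(W)=R\langle z^2\rangle$, in which $J$ is characteristic. The Frattini argument gives (i).

Since $C_M(R)\le R$, the group $C_K(R/W)$ is a normal $3$-subgroup of $K$, and so equals $R$. By Lemma 4.1(ii), $K/R$ induces a subgroup of $L$. A proper subgroup of $\mathrm{SL}_2(3)$ has a normal Sylow $3$-subgroup. So if (ii) fails, then $J\trianglelefteq M$, and $J\trianglelefteq\mathcal F$ by Proposition 4.2, a contradiction.

By (i), an $\mathrm{Aut}_{\mathcal F}(J)$-invariant subspace of $W$ is normal in $M$. It is also normal in $N_{\mathcal F}(J)$, and hence in $\mathcal F$. This proves (iii). ∎

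**Theorem 4.4.** *If $O_3(\mathcal F)=1$, then for some $\Gamma\in\{\Sigma,\pm\Sigma,\Delta\}$,*
$$\mathcal F\cong\langle\,\mathcal F_S(J\rtimes\Gamma),\ \mathrm{Aut}_L(T)\,\rangle .$$

*Proof.* Put $\Gamma=\mathrm{Aut}_{\mathcal F}(J)$, so that $U\in\mathrm{Syl}_3(\Gamma)$. Since $S$ splits over the abelian group $J$, so does a model for $N_{\mathcal F}(J)$, by Gaschütz's theorem [KS04, 3.3.2]. The model is thus isomorphic to $J\rtimes\Gamma$ by a map sending $S$ to $J\rtimes U$. Also $\theta$ centralizes $U$, and so extends to an automorphism of $S$. By Lemma 4.3(iii) and Proposition 2.5, we may replace $\mathcal F$ by an isomorphic system and assume that
$$N_{\mathcal F}(J)=\mathcal F_S(J\rtimes\Gamma),\qquad\Gamma\in\{\Sigma,\pm\Sigma,\Delta\}.$$
Take $M$ and $K$ as in Lemma 4.3 for this system. As $[K,a]\le C_K(R/W)=R$, the group $K$ normalizes $T$ and centralizes $T/R$.

We claim that
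$$\mathcal F=\langle N_{\mathcal F}(J),\ \mathrm{Aut}_{KS}(T)\rangle. \tag{4}$$
Let $P,P^g\le S$ with $g\in M$, and write $g=kn$ with $k\in K$ and $n\in N_M(J)$. Then $P^k\le KS\cap N_M(J)=N_K(J)S$. By Sylow's theorem we may adjust the factorization so that $P^k\le S$. Conjugation by $n$ is then a morphism of $N_{\mathcal F}(J)$. If $P\le T$, conjugation by $k$ is the restriction of an element of $\mathrm{Aut}_{KS}(T)$. Otherwise $k$ normalizes $PT=S$, and hence $J$. With Proposition 4.2, this proves (4).

It remains to determine $\mathrm{Aut}_{KS}(T)$. As $P_1\le\Gamma$, conjugation by $\tau$ belongs to $\mathrm{Aut}_{\mathcal F}(S)=\mathrm{Aut}_M(S)$. It is therefore induced by a $2$-element $t\in K$. Let $Q$ be a Sylow $2$-subgroup of $K$ containing $t$. By Lemma 4.3(ii), $KS=SQ$, and $Q$ acts faithfully on $R/W$ as $O_2(L)$ does. In particular $t\in Z(Q)$.

Hence $Q$ normalizes $C_T(\tau)=W\langle a\rangle$. It centralizes $W$ and $W\langle a\rangle/W\cong T/R$, so it centralizes $W\langle a\rangle$ by coprime action.

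Given $q\in Q$, choose $q_0\in O_2(L)$ with the same action on $R/W$, and let $\sigma=c_qc_{q_0}^{-1}\in\mathrm{Aut}(T)$. Then $\sigma$ commutes with $\tau$ and centralizes both $R/W$ and $W\langle a\rangle$. So $r\mapsto[r,\sigma]$ induces a $\tau$-equivariant homomorphism $R/W\to W$. This is trivial, since $\tau$ inverts $R/W$ and centralizes $W$. Thus $\sigma=1$.

We conclude that $\mathrm{Aut}_{KS}(T)=\langle\mathrm{Aut}_S(T),\mathrm{Aut}_L(T)\rangle$, and (4) gives the result. ∎

*Proof of Theorem A.* By Theorem 4.4, there are at most three isomorphism classes of saturated fusion systems $\mathcal F$ on $S$ with $O_3(\mathcal F)=1$.

Let $\mathcal G$ be the $3$-fusion category of $\mathrm{Sp}_6(3)$, $\mathrm{Aut}(\mathrm{Sp}_6(3))=\mathrm{PGSp}_6(3)$ or $\mathrm{Co}_1$. Then $\mathrm{Aut}_{\mathcal G}(J)$ is $\mathrm{SL}_3(3)$, $2\times\mathrm{SL}_3(3)$ or $2.\mathrm M_{12}$ respectively. Since $J$ is characteristic in $S$, these three systems are pairwise non-isomorphic.

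Each of the three groups contains $3^{1+4}_+{:}\mathrm{Sp}_4(3)$, whose normal extraspecial subgroup is centric and radical in $\mathcal G$. So $|O_3(\mathcal G)|\le3^5$ by Theorem 3.1(iii). As $\mathrm{Aut}_{\mathcal G}(J)$ is irreducible on $J$, it follows that $O_3(\mathcal G)\cap J=1$. Since $Z(S)\le J$, we get $O_3(\mathcal G)=1$. These three systems therefore exhaust the possibilities. ∎

*Remark.* It follows that $\Delta\cong2.\mathrm M_{12}$. This agrees with the count in Proposition 2.5, since $220\cdot|{\pm P_1}|=220\cdot864=2\,|\mathrm M_{12}|$.

## References

[AKO11] M. Aschbacher, R. Kessar and B. Oliver, *Fusion Systems in Algebra and Topology*, London Math. Soc. Lecture Note Ser. 391, Cambridge University Press, 2011.

[AP08] S. Astill and C. Parker, A 3-local characterization of $\mathrm M_{12}$ and $\mathrm{SL}_3(3)$, arXiv:0810.2384.

[Atlas] J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, *Atlas of Finite Groups*, Oxford University Press, 1985.

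[Gau26] P. Gautam, Fusion systems on Sylow 3-subgroups of Fischer and Monster sporadic groups, I and II, arXiv:2604.24676 and arXiv:2607.24674.

[Hav98] H. Havlicek, The Veronese surface in PG(5,3) and Witt's 5-(12,6,1) design, *J. Combin. Theory Ser. A* 84 (1998), 87–94.

[Hav99] H. Havlicek, Giuseppe Veronese and Ernst Witt – neighbours in PG(5,3), *Aequationes Math.* 58 (1999), 85–92.

[Hen10] E. Henke, Recognizing $\mathrm{SL}_2(q)$ in fusion systems, *J. Group Theory* 13 (2010), 679–702.

[KS04] H. Kurzweil and B. Stellmacher, *The Theory of Finite Groups: An Introduction*, Springer, 2004.

[Oli22] B. Oliver, Fusion systems realizing certain Todd modules, arXiv:2204.07750.

[vB25] M. van Beek, Exotic fusion systems related to sporadic simple groups, *Math. Proc. Cambridge Philos. Soc.* 178 (2025), 331–384. Our comparisons refer to the version with code, arXiv:2201.01790.
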